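# Global Convergence of Iterative Aggregation–Disaggregation for Markov Chains with a Rate Independent of the Number of Aggregates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iterative aggregation–disaggregation (IAD) computes the stationary distribution of a Markov chain by alternating a small coarse problem with a smoothing step. The method dates from the 1970s. With one smoothing step per coarse solve, its convergence for general chains and partitions has been known only near the solution. We prove convergence from every positive starting vector under a mild condition on the zero pattern, which holds for all irreducible chains with positive diagonal. The result includes Jacobi and block Jacobi smoothing and inexact coarse solves. Factoring out the stationary distribution turns the moving coarse space into a fixed one, and an entropic distance to that space decreases at every step. Estimates on single aggregates then give a global contraction factor that does not depend on the number of aggregates or on the mixing time. Explicit examples show that the hypotheses cannot be dropped.

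## 1. Introduction

We study the computation of the probability row vector $\pi$ that solves
$$\pi P=\pi \tag{1.1}$$
for a row-stochastic matrix $P\in\mathbb R^{n\times n}$. The states are partitioned into $N$ *aggregates*, denoted by $I,J$. For a vector $x$, we write $x(I)=\sum_{i\in I}x_i$, and $x|_I$ is $x$ set to zero outside $I$.

Given a positive vector $x$, one IAD step first finds numbers $z_I>0$ such that
$$y=\sum_I z_I\,x|_I\quad\text{satisfies}\quad (yP)(I)=y(I)\ \text{ for all } I. \tag{1.2}$$
This is a stationary problem with $N$ unknowns. The step ends with the smoothing
$$x^+=yP, \tag{1.3}$$
followed by normalization. Although (1.1) is linear, the map $x\mapsto x^+$ is not, because the coarse space in (1.2) moves with the iterate.

Let $\Gamma$ be the bipartite graph with two copies $i^0,i^1$ of each state and an edge between $i^0$ and $j^1$ whenever $P_{ij}>0$. We assume the following.

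**(A1)** $P$ is irreducible.

**(A2)** For each aggregate $I$, at least one of the sets $I^0=\{i^0:i\in I\}$ and $I^1=\{i^1:i\in I\}$ lies in a single connected component of $\Gamma$.

Assumption (A2) holds for every partition if $P^TP$ is irreducible, and in particular if $P$ has a positive diagonal. Replacing $P$ by $(\mathrm{Id}+P)/2$ therefore always enforces it, without changing $\pi$. We assume neither reversibility nor weak coupling between the aggregates.

### 1.1. Our contribution

We settle the global convergence problem for (1.2)–(1.3).

- Under (A1) and (A2), IAD converges geometrically from every positive vector (Theorem 3.7). The same holds for smoothers that are local to the aggregates. Convergence persists for inexact coarse solves whose tolerances tend to zero.
- An entropic error contracts by the factor $3R/(2+3R)$ from the first step on (Theorem 3.8). Here $R$ is an effective resistance measured on single aggregates. For chains with positive diagonal and irreducible diagonal blocks, it is bounded in terms of these blocks alone.
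- Without (A2), IAD can converge locally and still have a periodic orbit (Proposition 4.4).

The approach comes from the two-level eigensolver of Theisen and Stamm [19]. They factor out a positive ground state and use its localized pieces as a coarse space, with one function per subdomain. Estimates on single cells then give a bound that is uniform in the size of the domain.

The coarse space in (1.2) has the same form, but it is generated by the current iterate, since $\pi$ is unknown. After the factorization $x=\pi e^u$, a coarse correction adds to $u$ a function that is constant on each aggregate. This space no longer depends on $x$. It remains to find a distance to it that the smoother cannot increase, and a conditional relative entropy has this property.

### 1.2. Motivation: A ring with a growing number of cells

Consider a ring of $n=bL$ states, $b\ge3$, with $P_{jj}=1/2$ and $P_{j,j\pm1}=1/4$. Split it into $L$ aggregates of $b$ consecutive states.

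The second eigenvalue of $P$ is $\cos^2(\pi/(bL))$, with $\pi=3.14\ldots$ in this formula. The power method thus needs of order $b^2L^2$ steps per digit. Any argument that relies on the contraction of the smoother alone deteriorates in the same way as $L\to\infty$. A linearization of IAD does see the coarse problem, but it says nothing about how long the iterates take to come close to the solution.

In Section 4.1 we show that the entropic error of IAD shrinks by a factor $e$ within $9b^2$ steps, for every $L$ and every positive start. The order $b^2$ is optimal.

### 1.3. State-of-the-art and context

Iterative aggregation goes back to Takahashi [18] for Markov chains and to work on input–output models [20]; see [17] for an overview. Fast convergence for nearly decomposable chains was established in [1, 7].

For general chains, most of the theory is local. Mandel and Sekerka [9] proved local convergence for linear systems. Extensions and versions for stochastic matrices are due to Marek and Szyld [12], Marek and Mayer [10], and Marek and Pultarová [11]. Earle and Van Koten [5] proved local convergence when $P$ and $P^TP$ are irreducible. They also estimated the asymptotic rate and related IAD to nonequilibrium umbrella sampling.

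The global results closest to ours need additional structure. Marek and Mayer [10] require sufficiently many smoothing steps per coarse solve. Ipsen and Kirkland [6] treat partitions in which all aggregates but one are single states, where the iteration is essentially linear. Earle and Mattingly [4] analyze a stratified sampling variant under quantitative assumptions on the strata. To our knowledge, global convergence with one smoothing step and a general partition has remained open, as has a global rate independent of $N$.

Several of our tools are classical. The identity in Lemma 3.3 combines the chain rule and the data processing inequality for relative entropy. Using the entropy relative to an unknown limit as a Lyapunov function is familiar from alternating minimization [3]. The minorization arguments in Section 4 are in the spirit of [2], and Lemma 3.6 is an entrywise perturbation bound of the type in [14].

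### 1.4. Outline

Section 2 introduces the smoothers, the inexact algorithm, and the factorization. Section 3 proves the convergence theorems. Section 4 evaluates the rate for several classes of chains and gives the counterexamples.

## 2. Aggregation as a two-level method

We assume (A1) throughout. For $I\ne J$, put $Q_{IJ}(x)=\sum_{i\in I,\,j\in J}x_iP_{ij}$. Then (1.2) reads
$$\sum_{I\neq J}z_I\,Q_{IJ}(x)=z_J\sum_{I\ne J}Q_{JI}(x)\quad\text{for all }J. \tag{2.1}$$
For $x>0$, the rates $Q_{IJ}(x)$ are irreducible. By the Markov chain tree theorem [13], the solutions of (2.1) are the multiples of the positive vector
$$z_I(x)=\sum_{\mathcal T}\ \prod_{(J,J')\in\mathcal T}Q_{JJ'}(x). \tag{2.2}$$
The sum runs over the spanning trees on the set of aggregates that are directed toward $I$. For $x=\pi$, the solutions are the constant vectors.

### 2.1. Local smoothers

**Definition 2.1.** A *local smoother* is a matrix $G=WM^{-1}$, where $\mathrm{Id}-P=M-W$, the matrix $M$ is block diagonal with respect to the aggregates, and $M^{-1}\ge0$, $W\ge0$ entrywise. We set
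$$m=M\mathbf 1=W\mathbf 1\ge 0,\qquad S=\{i:m_i>0\}.$$

The choice $M=\mathrm{Id}$ gives (1.3), with $m=\mathbf 1$. For $0<\omega\le1$, the choices $M=\mathrm{Id}/\omega$ and $M=\operatorname{diag}(1-P_{ii})/\omega$ give the damped power and Jacobi steps. For $N\ge2$, the block diagonal part of $\mathrm{Id}-P$ gives block Jacobi.

For a general local smoother, $\Gamma$ is built from the states in $S$ and the positive entries of $G$. In (A2), $I$ is then replaced by $I\cap S$.

**Lemma 2.2.** A local smoother has the following properties.

(i) $\pi G=\pi$ and $Gm=m$, and $G$ maps positive row vectors to positive ones.

(ii) Every aggregate meets $S$. The rows of $G$ outside $S$ vanish, and every transition of $P$ between different aggregates starts in $S$.

(iii) For a row vector $y$, put $p_i=m_iy_i$ and $p_i^+=m_i(yG)_i$. Then $p^+(I)-p(I)=(yP)(I)-y(I)$.

*Proof.* (i) We have $\pi M=\pi W$ and $Gm=WM^{-1}M\mathbf 1=m$. Since $\pi G=\pi>0$, no column of $G\ge0$ vanishes.

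(ii) Each diagonal block of $M$ is invertible, so it does not annihilate $\mathbf 1$. If $m_i=0$, then row $i$ of $W$ vanishes. Finally, $W$ and $P$ agree outside the diagonal blocks.

(iii) Let $\mathbf 1_I$ be the indicator column of $I$. Since $M$ is block diagonal, $M\mathbf 1_I=m|_I$. Hence $p(I)=yM\mathbf 1_I$ and $p^+(I)=yW\mathbf 1_I$. Now use $W-M=P-\mathrm{Id}$. ∎

Thus the coarse equation says precisely that the next smoothing step preserves the weighted mass of each aggregate.

### 2.2. The inexact inner-outer iteration

**Algorithm 1.** Let $x_0>0$ and tolerances $\eta_t\ge0$ be given. For $t=0,1,\dots$:

1. Find $z_I>0$ such that $y_t=\sum_Iz_I\,x_t|_I$ satisfies
$$\big|\log\big(p^+(I)/p(I)\big)\big|\le\eta_t\quad\text{for all }I, \tag{2.3}$$
where $p,p^+$ are formed from $y_t$ as in Lemma 2.2(iii).
2. Let $x_{t+1}$ be $y_tG$, normalized to sum one.

By Lemma 2.2(iii), the tolerance $\eta_t=0$ corresponds to the exact coarse solve (1.2).

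### 2.3. Factorization and the distance to the coarse space

With $Z=\sum_i\pi_im_i$, define
$$\nu_i=\pi_im_i/Z,\qquad F_{ij}=\pi_iG_{ij}m_j/Z.$$
For (1.3), these are $\nu=\pi$ and $F_{ij}=\pi_iP_{ij}$. By Lemma 2.2, $F$ is supported on $S\times S$, and
$$\sum_jF_{ij}=\nu_i,\qquad\sum_iF_{ij}=\nu_j. \tag{2.4}$$
Write $y_i=\pi_ie^{u_i}$ and $(yG)_j=\pi_je^{u_j^+}$. The smoothing step becomes
$$\nu_je^{u_j^+}=\sum_iF_{ij}e^{u_i}. \tag{2.5}$$

Let $\varphi(s)=e^s-1-s\ge0$. For a nonnegative vector $\mu\ne0$ of mass $|\mu|$, write $\mu(f)=\sum_i\mu_if_i$ and set
$$\Lambda(\mu;u)=\min_{a\in\mathbb R}\sum_i\mu_i\,\varphi(u_i-a)=|\mu|\log\frac{\mu(e^u)}{|\mu|}-\mu(u). \tag{2.6}$$
The minimum is attained at $e^a=\mu(e^u)/|\mu|$. We put $\Lambda(0;u)=0$. As a minimum of linear functions of $\mu$ with nonnegative coefficients, $\Lambda$ is monotone, positively homogeneous, and superadditive in $\mu$.

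**Definition 2.3.** The *entropic error* of $x>0$ is
$$\Phi(x)=\sum_I\Lambda\big(\nu|_I;\log(x/\pi)\big).$$

It measures the distance of $\log(x/\pi)$ from the functions that are constant on each aggregate. Therefore a coarse correction does not change it. We abbreviate $\Phi_t=\Phi(x_t)=\Phi(y_t)$.

**Remark 2.4.** The term for $I$ is $\nu(I)$ times the Kullback–Leibler divergence of $\nu|_I$ from $(m_ix_i)_{i\in I}$, both normalized. If $m_ix_i$ is constant on $S$ and all aggregates have at most $b$ states, then $\Phi(x)\le\log b$.

## 3. Analysis of the two-level iteration

### 3.1. Abstract theory

Far from the solution, $\Lambda$ grows linearly in $u$, so it cannot be compared with a quadratic form. We compare it with
$$\ell(s)=\log\cosh(s/2).$$
This function is even and convex. Its derivative is concave on $[0,\infty)$ and vanishes at $0$. Consequently,
$$\ell(\lambda s)\le\lambda^2\ell(s)\quad\text{for }\lambda\ge1. \tag{3.1}$$

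**Lemma 3.1.** The following bounds hold.

(i) $\varphi\ge2\ell$.

(ii) $\min\{s^2/8,\,s\}\le3\ell(s)$ for $s\ge0$.

(iii) Let $\delta$ be the oscillation of $u$ on the support of $\mu$, and let $\mu_{\min}$ be the smallest positive entry of $\mu$. Then
$$2\mu_{\min}\,\ell(\delta)\le\Lambda(\mu;u)\le3|\mu|\,\ell(\delta).$$

*Proof.* For unit masses at two points $i,k$, formula (2.6) gives $\Lambda=2\ell(u_i-u_k)$. Choosing $a=u_k$ in the minimum proves (i). Applying the same formula at a maximum and a minimum point of $u$, and using monotonicity in $\mu$, proves the lower bound in (iii).

For (ii), note that $\ell(8)\ge4-\log2>8/3$. Use (3.1) for $s\le8$ and convexity for $s\ge8$.

Finally, $\Lambda/|\mu|\le\delta$ by (2.6), and $\Lambda/|\mu|\le\delta^2/8$ by Hoeffding's lemma. Together with (ii), this proves the upper bound in (iii). ∎

The next lemma takes the place of a Poincaré inequality. For the standard facts on electrical networks, see [8, Ch. 9].

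**Lemma 3.2.** In a finite network with conductances $c_e>0$, let $a,b$ be vertices at effective resistance $\rho<\infty$. Then every real function $v$ on the vertices satisfies
$$\ell(v_a-v_b)\le\rho\sum_ec_e\,\ell(\nabla_ev),$$
where $\nabla_ev$ is the difference of $v$ along $e$.

*Proof.* Assume $a\ne b$, and let $g$ be the unit current from $a$ to $b$. Keep only the edges that carry current, oriented so that $g_e>0$, and let $\nabla_e v$ be the value at the tail minus the value at the head. Then
$$v_a-v_b=\sum_eg_e\nabla_ev,\qquad\sum_e g_e^2/c_e=\rho,\qquad g_e/c_e\le\rho.$$
The last inequality holds because all voltages lie between those at $a$ and $b$.

Set $w_e=g_e^2/(c_e\rho)$ and $\lambda_e=c_e\rho/g_e\ge1$. The $w_e$ sum to one, $w_e\lambda_e=g_e$, and $w_e\lambda_e^2=\rho c_e$. Jensen's inequality and (3.1) give
$$\ell(v_a-v_b)\le\sum_ew_e\,\ell(\lambda_e\nabla_ev)\le\rho\sum_ec_e\,\ell(\nabla_ev).\qquad∎$$

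### 3.2. The dissipation identity

For step $t$ of Algorithm 1, let $u,u^+$ be as in (2.5) with $y=y_t$. Define the *dissipation*
$$D_t=\sum_{i,j}F_{ij}\,\varphi(u_i-u_j^+)=\sum_j\Lambda(F_{\cdot j};u)\ \ge0. \tag{3.2}$$
The two expressions agree because, by (2.4) and (2.5), $u_j^+$ is the minimizer in (2.6) for $\mu=F_{\cdot j}$.

**Lemma 3.3.** Every step of Algorithm 1 satisfies
$$\Phi_{t+1}=\Phi_t-D_t+\sum_I\nu(I)\log\frac{p^+(I)}{p(I)}\ \le\ \Phi_t-D_t+\eta_t .$$
In particular, $\Phi_{t+1}=\Phi_t-D_t$ for an exact coarse solve.

*Proof.* By (2.5), $\sum_iF_{ij}(e^{u_i-u_j^+}-1)=0$ for each $j$. With (2.4), this gives
$$D_t=\nu(u^+)-\nu(u).$$
Next, $\sum_{i\in I}\nu_ie^{u_i}=p(I)/Z$, and the same formula relates $u^+$ and $p^+$. Hence (2.6) yields
$$\Phi_t=\sum_I\nu(I)\log\frac{p(I)}{Z\nu(I)}-\nu(u),\qquad \Phi_{t+1}=\sum_I\nu(I)\log\frac{p^+(I)}{Z\nu(I)}-\nu(u^+).$$
Subtract these identities and use (2.3). ∎

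The order of the arguments in the relative entropy matters here. With the opposite order, the aggregates would be weighted by the masses $p(I)$, which the next coarse correction changes.

### 3.3. Localizing the dissipation

**Definition 3.4.** Give the edge $i^0j^1$ of $\Gamma$ the conductance $F_{ij}$. The *resistance diameter* of a vertex set is the largest effective resistance between two of its vertices. It is $0$ for a single vertex, and $\infty$ if the set meets several components.

(a) For each aggregate $I$, take the smaller of the resistance diameters of $(I\cap S)^0$ and $(I\cap S)^1$ in $\Gamma$. Let $R_*$ be the maximum of these numbers.

(b) The *local network* $\Gamma_J$ consists of the edges $i^0j^1$ with $j\in J$, with conductances $F_{ij}/\nu(J)$. Let $R_J$ be the resistance diameter of $(J\cap S)^1$ in $\Gamma_J$, and let $R=\max_JR_J$.

Assumption (A2) says exactly that $R_*<\infty$. The number $R_J$ involves only transitions that end in $J$.

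**Lemma 3.5** (local stability).

(i) If $R<\infty$, then $\Phi_{t+1}\le\frac32R\,D_t$.

(ii) If (A2) holds, then $\Phi_{t+1}\le\frac32R_*(D_t+D_{t+1})$.

*Proof.* Consider the function on $\Gamma$ with values $u_i$ at $i^0$ and $u_j^+$ at $j^1$.

(i) Apply Lemma 3.2 in $\Gamma_J$ to a maximum and a minimum point of $u^+$ on $J\cap S$. With Lemma 3.1, we obtain
$$\Lambda(\nu|_J;u^+)\le3R_J\sum_{j\in J}\sum_iF_{ij}\,\ell(u_i-u_j^+)\le\tfrac32R_J\sum_{j\in J}\sum_iF_{ij}\,\varphi(u_i-u_j^+).$$
Each edge belongs to exactly one local network. Summing over $J$ proves (i).

(ii) Suppose $(I\cap S)^1$ has resistance diameter at most $R_*$. The same argument in $\Gamma$ bounds the contribution of $I$ to $\Phi(x_{t+1})$ by $\frac32\nu(I)R_*D_t$.

Otherwise $(I\cap S)^0$ has resistance diameter at most $R_*$. The argument applied to step $t+1$ then bounds the contribution of $I$ to $\Phi(y_{t+1})$ by $\frac32\nu(I)R_*D_{t+1}$.

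The contributions of $I$ to $\Phi(x_{t+1})$ and to $\Phi(y_{t+1})$ are equal. Summing over $I$ proves (ii). ∎

The functional $\Phi$ ignores the masses of the aggregates. These are controlled by the coarse equation. Let $\nu_{\min}=\min_{i\in S}\nu_i$.

**Lemma 3.6.** If $\eta_t=0$ and $\Phi_t\le\nu_{\min}$, then
$$\big\|\log(x_{t+1}/\pi)\big\|_\infty\le N\sqrt{12\,\Phi_t/\nu_{\min}}.$$

*Proof.* Let $\delta$ be the largest oscillation of $\log(x_t/\pi)$ on a set $I\cap S$. Lemma 3.1(iii) gives $\ell(\delta)\le\Phi_t/(2\nu_{\min})\le1/2$. By Lemma 3.1(ii), it follows that $\delta<8$ and $\delta^2\le12\Phi_t/\nu_{\min}$.

Rescale $x_t$ on each aggregate to a vector $x$ with $1\le x_i/\pi_i\le e^\delta$ on $S$. This does not change $x_{t+1}$. By Lemma 2.2(ii),
$$Q_{IJ}(\pi)\le Q_{IJ}(x)\le e^\delta Q_{IJ}(\pi).$$
Each tree in (2.2) has $N-1$ edges, and $z(\pi)$ is constant. Hence $\log z(x)$ has oscillation at most $(N-1)\delta$, and $\log(y_t/\pi)$ has oscillation at most $N\delta$ on $S$.

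Every ratio $(y_tG)_j/\pi_j$ is an average of the values $y_{t,i}/\pi_i$, $i\in S$, with weights $\pi_iG_{ij}/\pi_j$. So $\log(x_{t+1}/\pi)$ has oscillation at most $N\delta$ on the whole state space. Its range has $0$ in its convex hull, because $x_{t+1}$ and $\pi$ both sum to one. ∎

### 3.4. Global convergence and a uniform rate

**Theorem 3.7.** Assume (A1) and (A2), let $G$ be a local smoother, and put $\theta_*=3R_*/(2+3R_*)<1$. For every $x_0>0$, Algorithm 1 satisfies
$$\Phi_{t+2}\le\theta_*\Phi_t+\eta_t+\eta_{t+1}. \tag{3.3}$$
If $\eta_t\to0$, then $x_t\to\pi$. For exact coarse solves, $\Phi_t\le\theta_*^{\lfloor t/2\rfloor}\Phi_0$, and $x_t$ converges to $\pi$ geometrically.

*Proof.* Put $\tau=\frac32R_*$. Lemmas 3.3 and 3.5(ii) give
$$\Phi_{t+2}\le\Phi_{t+1}+\eta_{t+1}\le\tau\,(\Phi_t-\Phi_{t+2}+\eta_t+\eta_{t+1})+\eta_{t+1}.$$
Rearranging proves (3.3). For exact solves, the remaining claims follow from the monotonicity of $\Phi_t$ and Lemma 3.6.

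Now let $\eta_t\to0$. Then $\Phi_t\to0$ by (3.3). Normalize $y_t$ by $\sum_im_iy_{t,i}=1$, and let $y$ be a limit point of $y_t|_S$. By Lemma 3.1(iii), $y_i=z_I\pi_i$ on $I\cap S$ for some $z\ge0$, $z\neq0$.

By (2.3) and Lemma 2.2(iii), $(y_tP)(I)-y_t(I)\to0$. This net flow into $I$ depends only on $y_t|_S$, by Lemma 2.2(ii). Hence $z$ solves (2.1) for $x=\pi$, so it is constant.

It follows that $y_t\to\pi/Z$ on $S$. Since the rows of $G$ outside $S$ vanish, $y_tG\to\pi/Z$, and thus $x_{t+1}\to\pi$. ∎

**Theorem 3.8.** Assume (A1), let $G$ be a local smoother, and suppose $R<\infty$. For every $x_0>0$ and every $t\ge0$,
$$\Phi_{t+1}\le\frac{3R}{2+3R}\,(\Phi_t+\eta_t).$$
For exact coarse solves and $0<\varepsilon\le1$, we have $\|\log(x_{t+1}/\pi)\|_\infty\le\varepsilon$ whenever
$$t\ge\Big(1+\tfrac32R\Big)\log\frac{12N^2\,\Phi_0}{\nu_{\min}\,\varepsilon^2}.$$

*Proof.* With $\tau=\frac32R$, Lemmas 3.3 and 3.5(i) give $\Phi_{t+1}\le\tau(\Phi_t-\Phi_{t+1}+\eta_t)$. This is the first claim. For exact solves, it implies $\Phi_t\le e^{-t/(1+\tau)}\Phi_0$. The second claim follows from Lemma 3.6. ∎

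**Remark 3.9.** For $0<\omega<1$, the damped power and Jacobi smoothers are irreducible and have a positive diagonal. They therefore satisfy (A2) for every irreducible chain and every partition.

The coarse problem is again the stationary problem of an irreducible chain. It can thus be solved by Algorithm 1 with such a smoother until (2.3) holds with $\eta_t>0$. By induction over the levels, this nested multilevel method converges globally if the tolerances in each call are positive and tend to zero.

## 4. Examples and counterexamples

All coarse solves in this section are exact.

### 4.1. Chains with a positive diagonal

**Proposition 4.1.** Let $G=P$, and suppose that $P_{ii}\ge\gamma>0$ for all $i$.

(i) Let $\rho_J$ be the resistance diameter of $J$ for the conductances $(\pi_iP_{ij}+\pi_jP_{ji})/\pi(J)$, $i\neq j$ in $J$. Then $R_J\le2\rho_J/\gamma$.

(ii) Suppose that each diagonal block of $P$ is irreducible, has at most $b$ rows, and has all its nonzero entries at least $\sigma$. Then $R\le2b^2\sigma^{-b}$.

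*Proof.* (i) The effective resistance between two vertices is the supremum of the squared difference of a function at these vertices, divided by its Dirichlet energy. Take a function on $\Gamma_J$ with values $v_i$ at $i^0$ and $w_j$ at $j^1$. We have
$$(w_i-w_j)^2\le2(w_i-v_i)^2+2(v_i-w_j)^2,\qquad\sum_{j\ne i}F_{ij}\le F_{ii}/\gamma.$$
So the energy of $w$ on $J$ is at most $2/\gamma$ times the energy of the function on $\Gamma_J$.

(ii) Since $\pi_j\ge\pi_iP_{ij}$, we have $\pi_j\ge\sigma^{b-1}\pi(J)/b$ on $J$. Each edge of $\Gamma_J$ with both states in $J$ thus has conductance at least $\sigma^b/b$. A path $j_0\to\dots\to j_k$ in $J$ with $k<b$ gives the path $j_0^1,j_0^0,j_1^1,j_1^0,\dots,j_k^1$ in $\Gamma_J$, which has $2k$ edges. ∎

The bound in (ii) does not involve the transitions between aggregates. These may be arbitrarily weak, irregular, or nonreversible.

For the ring of Section 1.2, the path $j^1,j^0,(j+1)^1$ has resistance $2b+4b$. Hence $R\le6b(b-1)$ and $1+\frac32R\le9b^2$, for every $L$.

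To see that this order is optimal, let $\vartheta$ be the $b$-th part of a full angle and start from $x_j\propto1+\frac12\cos(j\vartheta)$. All aggregates then keep equal mass, so the coarse step does nothing. The error is multiplied by exactly $\cos^2(\vartheta/2)=1-O(b^{-2})$ in each step.

### 4.2. Block Jacobi smoothing

For block Jacobi, $m_j$ is the probability of leaving the aggregate in one step from $j$. For $k,j\in J$, the number
$$E(k,j)=(M^{-1})_{kj}\,m_j$$
is the probability that the chain started at $k$ first leaves $J$ from the state $j$.

**Proposition 4.2.** Let $N\ge2$, and let $G$ be the block Jacobi smoother.

(i) If all diagonal blocks of $P$ are irreducible, then $R<\infty$. In particular, IAD converges globally.

(ii) Suppose that each $J$ carries a probability vector $q$ with $E(k,j)\ge\kappa q_j$ for all $j\in J$ and all $k\in J$ that can be entered from outside. Then $\Phi_{t+1}\le(1-\kappa)\Phi_t$.

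*Proof.* (i) The diagonal blocks of $M^{-1}$ are positive. So, for any state $i\notin J$ with a transition into $J$, the vertex $i^0$ is adjacent to all of $(J\cap S)^1$.

(ii) Put $f_i^J=\sum_{j\in J}F_{ij}$. For $j\in J$,
$$F_{ij}=\frac{\pi_i}{Z}\sum_{k\in J}W_{ik}E(k,j)\ge\kappa q_jf_i^J.$$
By (3.2), $D_t\ge\kappa\sum_J\Lambda(f^J;u)$.

Now $|f^J|=\nu(J)$ and $\sum_Jf^J=\nu$. Also $f^J(e^u)=\sum_{j\in J}\nu_je^{u_j^+}$, which equals $\sum_{j\in J}\nu_je^{u_j}$ by the coarse equation. Therefore (2.6) gives $\sum_J\Lambda(f^J;u)=\Phi_t$. Lemma 3.3 completes the proof. ∎

The constant $\kappa$ can be computed aggregate by aggregate, without knowing $\pi$.

### 4.3. PageRank and input–output models

Consider the linear system $x=xA+c$, where $A\ge0$ has row sums at most $1-\kappa$ with $\kappa>0$. Assume that $c\ge0$ and that the solution is positive. Add a state $0$ as a separate aggregate, and extend $A$ to a stochastic matrix by
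$$P_{00}=0,\qquad P_{0j}=c_j/|c|,\qquad P_{i0}=1-\sum_jA_{ij}.$$
This chain is irreducible. With the normalization $y_0=|c|$, the steps (1.2)–(1.3) solve the aggregated linear system and then set $x^+=yA+c$. This is the iterative aggregation method for linear systems [9, 20].

**Proposition 4.3.** Let $G=P$. The bound $\Phi_{t+1}\le(1-\kappa)\Phi_t$ holds for every positive start and every partition in both of the following cases:

(i) $P$ is the extension just described;

(ii) $P_{ij}\ge\kappa q_j$ for a probability vector $q$, as for PageRank with damping factor $1-\kappa$.

*Proof.* In case (i), $F_{i0}\ge\kappa\nu_i$ for $i\ne0$, and the aggregate $\{0\}$ contributes nothing to $\Phi_t$. By (3.2) and superadditivity, $D_t\ge\Lambda(F_{\cdot0};u)\ge\kappa\Phi_t$.

In case (ii), $F_{\cdot j}\ge\kappa q_j\nu$, so $D_t\ge\kappa\Lambda(\nu;u)\ge\kappa\Phi_t$. In both cases, apply Lemma 3.3. ∎

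### 4.4. Limits of the theory

For the linearizations below, we use logarithmic errors. The iteration is smooth in these variables by (2.2). Linearizing (2.5) gives
$$(Tv)_j=\sum_iF_{ij}v_i/\nu_j.$$
The linearized coarse step adds constants on the aggregates so that $v$ and $Tv$ have the same $\nu$-mean on each aggregate.

**Proposition 4.4.** There is an irreducible aperiodic chain with eight states and three aggregates for which (1.2)–(1.3) converges locally but has an orbit of period two.

*Proof.* Let $P_{11}=\frac1{10}$, $P_{12}=\frac7{10}$, and $P_{14}=\frac2{10}$. Let the remaining transitions
$$2\to3\to1,\qquad4\to5\to6\to7\to8\to3$$
have probability one. Then $\pi\propto(10,7,9,2,2,2,2,2)$. Take $I_1=\{1,5,8\}$, $I_2=\{3,4,6\}$, and $I_3=\{2,7\}$.

*The periodic orbit.* A direct computation gives
$$\begin{aligned}y&=(20,7,18,2,8,1,8,2),& yP&=(20,14,9,4,2,8,1,8),\\ y'&=(10,14,9,4,1,8,1,4),& y'P&=(10,7,18,2,4,1,8,1).\end{aligned}$$
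The aggregate masses are $(30,21,15)$ for both vectors in the first row, and $(15,21,15)$ for both in the second. So $y$ and $y'$ satisfy the coarse equation. Halving $yP$ on $I_1$ gives $y'$, and doubling $y'P$ on $I_1$ gives $y$. The iterates therefore alternate between multiples of $yP$ and $y'P$.

*Local convergence.* Consider the linearized map modulo functions that are constant on aggregates. Suppose it has an eigenvalue $\zeta$ with $|\zeta|\ge1$. Let $v$ be a complex eigenvector after the coarse correction. Let $a$ be the function that equals the $\pi$-mean $a_k$ of $v$ on $I_k$. Then
$$v\ne a,\qquad Tv-a=\zeta(v-a).$$
By orthogonality, $\|Tv\|\ge\|v\|$ in $\ell^2(\pi)$. On the other hand,
$$\|v\|^2-\|Tv\|^2=\sum_{i,j}F_{ij}\,|v_i-(Tv)_j|^2.$$
Hence $|\zeta|=1$, and $v_i=(Tv)_j$ for every transition $i\to j$. With $\xi=1/\zeta$, this means
$$v_j=\xi v_i+(1-\xi)a_k\quad\text{whenever }i\to j\in I_k.$$

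If $\xi=1$, then $v$ is constant, which is excluded. So $\xi\ne1$, and the loop at state $1$ gives $v_1=a_1$. Subtracting a constant, we may assume $v_1=a_1=0$. The transition $3\to1$ then gives $v_3=0$.

Put $\alpha=(1-\xi)a_2$ and $\beta=(1-\xi)a_3$. The two paths from state $1$ to state $3$ give
$$\alpha+\xi\beta=0,\qquad(\xi^5+\xi^3+1)\,\alpha+\xi^2\beta=0.$$
If $\beta=0$, then $v=0$. So $\beta\ne0$, and
$$0=\xi^5+\xi^3-\xi+1=(\xi+1)(\xi^4-\xi^3+2\xi^2-2\xi+1).$$
A root of the quartic on the unit circle is also a root of the reversed quartic. It is thus a root of their difference $\xi^3-\xi$. But the quartic takes the values $1$ and $7$ at $\xi=\pm1$. Therefore $\xi=-1$.

This gives $v_2=\beta$, $v_7=-\beta$, and $a_3=\beta/2$. The $\pi$-mean of $v$ on $I_3$ is, however, $(7\beta-2\beta)/9\ne\beta/2$. This contradiction shows that the spectral radius is less than one. Thus $\Phi_t\to0$ for starts near $\pi$, and $x_t\to\pi$ by Lemma 3.6. ∎

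The restriction to one local smoothing step cannot be dropped either. Instabilities of IAD on cyclic chains are known [15, 16]. We include two short examples for completeness.

**Proposition 4.5.** For each of the following smoothers, there is a strictly positive $P$ for which the linearized iteration has spectral radius greater than one:

(i) two power steps, $x^+=yP^2$;

(ii) one block Gauss–Seidel sweep over the aggregates.

*Proof.* The linearization depends continuously on the irreducible matrix $P$. It thus suffices to treat a cyclic shift $i\to i+1$ and then perturb it to a positive matrix.

(i) Take six states with aggregates $\{1,2,3\}$ and $\{4,5,6\}$. The coarse step enforces $v_3=v_6$. The vectors $(r,s,0,-r,-s,0)$ form an invariant subspace, on which the iteration is $(r,s)\mapsto(-r-s,-r)$. This map has the eigenvalue $-(1+\sqrt5)/2$.

(ii) Take twelve states, and sweep in the order
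$$\{1,3,5\},\quad\{7,9,11\},\quad\{6,8,10\},\quad\{2,4,12\}.$$
After a sweep, the error has a common value $r_k$ on the states $2k-1$ and $2k$. The linearized coarse corrections $c_1,\dots,c_4$ solve
$$3(c_4-c_1)=r_3-r_6=3(c_2-c_3),\qquad c_1+2c_2=3c_3,\qquad2c_1+c_2=3c_4.$$
The next sweep sets $r_{k+1}$ to the corrected error at state $2k$, with $k$ taken modulo $6$.

If $r_{k+3}=-r_k$, then $c=(-r_3,\,r_3,\,r_3/3,\,-r_3/3)$ is a solution. This subspace is invariant, and the iteration acts on it by
$$(r_1,r_2,r_3)\mapsto\big(-\tfrac43r_3,\ r_1-\tfrac13r_3,\ r_2-\tfrac13r_3\big).$$
The determinant of this map is $-4/3$. ∎

## 5. Conclusion and future work

IAD with one local smoothing step converges from every positive vector under (A1) and (A2). Damping ensures (A2) for any irreducible chain and any partition. The proof factors out the stationary distribution, measures the distance to the resulting fixed coarse space by a conditional entropy, and bounds this distance on each aggregate by the local dissipation. The contraction factor of Theorem 3.8 is therefore determined by single aggregates. The number of aggregates and the smallest stationary weight enter the entrywise iteration count only through a logarithm.

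Some questions remain. Assumption (A2) is sufficient, but we do not characterize all convergent cases. Our multilevel statement uses residual tolerances and does not cover V- or W-cycles with a fixed number of coarse iterations. We have also restricted ourselves to finite stochastic matrices. Natural next steps are general state spaces, as they occur in umbrella sampling, and Perron eigenproblems in which the eigenvalue is unknown.

## References

[1] W.-L. Cao and W. J. Stewart, *Iterative aggregation/disaggregation techniques for nearly uncoupled Markov chains*, J. ACM 32 (1985).

[2] J. E. Cohen, Y. Iwasa, G. Rautu, M. B. Ruskai, E. Seneta, and G. Zbaganu, *Relative entropy under mappings by stochastic matrices*, Linear Algebra Appl. 179 (1993).

[3] I. Csiszár and G. Tusnády, *Information geometry and alternating minimization procedures*, Statist. Decisions, Suppl. 1 (1984).

[4] G. Earle and J. C. Mattingly, *Convergence of stratified MCMC sampling of non-reversible dynamics*, preprint, 2021.

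[5] G. Earle and B. Van Koten, *Aggregation methods for computing steady states in statistical physics*, Multiscale Model. Simul. 21 (2023).

[6] I. C. F. Ipsen and S. Kirkland, *Convergence analysis of a PageRank updating algorithm by Langville and Meyer*, SIAM J. Matrix Anal. Appl. 27 (2006).

[7] J. R. Koury, D. F. McAllister, and W. J. Stewart, *Iterative methods for computing stationary distributions of nearly completely decomposable Markov chains*, SIAM J. Algebraic Discrete Methods 5 (1984).

[8] D. A. Levin and Y. Peres, *Markov Chains and Mixing Times*, 2nd ed., AMS, 2017.

[9] J. Mandel and B. Sekerka, *A local convergence proof for the iterative aggregation method*, Linear Algebra Appl. 51 (1983).

[10] I. Marek and P. Mayer, *Convergence analysis of an iterative aggregation/disaggregation method for computing stationary probability vectors of stochastic matrices*, Numer. Linear Algebra Appl. 5 (1998).

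[11] I. Marek and I. Pultarová, *A note on local and global convergence analysis of iterative aggregation–disaggregation methods*, Linear Algebra Appl. 413 (2006).

[12] I. Marek and D. B. Szyld, *Local convergence of the (exact and inexact) iterative aggregation method for linear systems and Markov operators*, Numer. Math. 69 (1994).

[13] V. Anantharam and P. Tsoucas, *A proof of the Markov chain tree theorem*, Statist. Probab. Lett. 8 (1989).

[14] C. A. O'Cinneide, *Entrywise perturbation theory and error analysis for Markov chains*, Numer. Math. 65 (1993).

[15] I. Pultarová, *Necessary and sufficient local convergence condition of one class of iterative aggregation–disaggregation methods*, Numer. Linear Algebra Appl. 15 (2008).

[16] I. Pultarová and I. Marek, *Physiology and pathology of iterative aggregation–disaggregation methods*, Numer. Linear Algebra Appl. 18 (2011).

[17] W. J. Stewart, *Introduction to the Numerical Solution of Markov Chains*, Princeton University Press, 1994.

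[18] Y. Takahashi, *A lumping method for numerical calculations of stationary distributions of Markov chains*, Research Report B-18, Tokyo Institute of Technology, 1975.

[19] L. Theisen and B. Stamm, *A scalable two-level domain decomposition eigensolver for periodic Schrödinger eigenstates in anisotropically expanding domains*, arXiv:2311.08757, 2023.

[20] I. Y. Vakhutinsky, L. M. Dudkin, and A. A. Ryvkin, *Iterative aggregation: a new approach to the solution of large-scale problems*, Econometrica 47 (1979).
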